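\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\demo}{\noindent\textit{Proof}}
\newcommand{\findem}{\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}
\sloppy
\title{The Hilbert function of $s^d$ fat points in $\PP^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Evain proved that, for $s,d\geq2$ and with three exceptions, no hypersurface of degree $s\mu$ has multiplicity $\mu$ at $s^d$ general points of $\PP^d$. We show that these fat points have the expected Hilbert function in every degree, for all triples $(s,d,\mu)$ outside an explicit finite set. This covers all $s$ and $d$ when $\mu\geq 2sd^3$, and all $s$ and $\mu$ when $d\geq1250$.

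\section{Introduction}
How many conditions do $r$ general points of multiplicity $\mu$ impose on the forms of degree $\delta$ on $\PP^d$? Over an algebraically closed field of characteristic zero, let $l(d,\delta,\mu^r)$ be the dimension of the space of forms satisfying these conditions. It is at least $\max(0,v)$, where
$$v=v(d,\delta,\mu^r)=\binom{\delta+d}{d}-r\binom{\mu+d-1}{d}.$$

Nagata \cite{Na} conjectured that $l(2,\delta,\mu^r)=0$ for $r\geq10$ and $\delta\leq\sqrt r\mu$, and settled the case of squares. Iarrobino \cite{Ia} extended the problem to $\PP^d$. For $r=s^d$ with $s,d\geq2$, Evain \cite{Ev} proved that
$$l(d,\delta,\mu^r)=0\quad\mbox{if }\delta\leq s\mu\mbox{ and }(s,d)\notin\{(2,2),(3,2),(2,3)\},$$
and Paul \cite{Pa} later approached these cases by other means. Nagata's conjecture has recently been proved by OpenAI \cite{O1}, along with the maximality of multipoint Seshadri constants for large $r$ in any dimension \cite{O2}. On $\PP^d$ it is enough that $r\geq3^d$ (see \cite{It}, and also \cite{LU}).

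These results locate the first nonzero degree to first order in $\mu$, but they do not give the Hilbert function. For $r=s^d$, the collision used in \cite{Ev} shows that $l=v$ when $\delta\geq s\mu+(s-1)(d-1)-1$. About $(s-1)(d-1)$ degrees remain, and $v$ changes sign among them. The expected answer is the following.

\begin{conj}\label{conj}
If $r=s^d$ with $s,d\geq2$, then $l(d,\delta,\mu^r)=\max(0,v(d,\delta,\mu^r))$ for all $\mu$ and $\delta$.
\end{conj}

This is a theorem for $d=2$ \cite{CM,Ev2,Ro} and for eight points of $\PP^3$ \cite{DL,Ev}. In higher dimension, exact answers are otherwise known mainly for bounded multiplicities: for double points \cite{AH1}, for $\mu\leq5$ in $\PP^3$ \cite{BBCS}, and for $\delta$ large with respect to $\mu$ and $d$ \cite{AH2}.

Our first result holds for every $s$ and $d$. It shows that the transition takes place in the middle of the remaining degrees.

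\begin{thm}\label{thm:large}
Let $r=s^d$ with $s,d\geq2$, and put $\delta_0=s\mu+\frac{(s-1)(d-1)}2-1$.
\begin{itemize}
\item If $\delta\geq\delta_0$, then $l(d,\delta,\mu^r)=v(d,\delta,\mu^r)$.
\item If $\delta<\delta_0$ and $\mu\geq2sd^3$, then $l(d,\delta,\mu^r)=0$.
\end{itemize}
\end{thm}

This contains Evain's theorem. Indeed, $s\mu<\delta_0$ exactly when $(s,d)$ is not one of his three exceptions, and one can make $\mu$ large by raising a form to a power.

For small $\mu$ the transition can occur before $\delta_0$: for instance, $6^3$ points of $\PP^3$ lie on a surface of degree $9$, whereas $\delta_0=10$. The virtual dimension may then be very close to zero, and the proof cannot afford to lose a single condition. We handle this range as well, and obtain our main result.

\begin{thm}\label{thm:main}
Conjecture \ref{conj} holds, in every degree $\delta$, for all but finitely many triples $(s,d,\mu)$. More precisely, it holds as soon as
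$$\mu\geq2sd^3,\qquad\mbox{or}\qquad d\geq1250,\qquad\mbox{or}\qquad s\geq10^{15}.$$
\end{thm}

The argument for small multiplicities does not require $r$ to be a power. It gives the following statement, in which $\mu$ may be exponentially large in the dimension.

\begin{thm}\label{thm:small}
Let $d\geq3$ and $r\geq2^d$. If
$$10^4d^5\mu^2\leq\Big(1+\frac{\sqrt[d]r}{26}\Big)^d,$$
then $l(d,\delta,\mu^r)=\max(0,v(d,\delta,\mu^r))$ for all $\delta$.
\end{thm}

The method is to specialize the linear system to a space of monomials. The basic step, lemma \ref{lm:pack}, is the computation behind the operation $\Delta$ of \cite{Ev}. Related monomial techniques appear in \cite{Du,Pa} and in the compressions of \cite{O2,It}. Theorem \ref{thm:large} then follows from a degree count along a rational normal curve, modelled on Schwarzenberger's bundles \cite{Sc}. For theorem \ref{thm:small}, we first reach the right shape up to a controlled error. We then remove the error by an induction on the dimension, which uses the Horace method and collisions in the spirit of \cite{HH,Hi}.

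\begin{rem}
We do not prove conjecture \ref{conj} for the finitely many triples left aside by theorem \ref{thm:main}, and we know no counter-example among them. The constants have not been optimized. For $16$ points in $\PP^4$ and $32$ points in $\PP^5$, we have $\lceil\delta_0\rceil=2\mu+1$, so theorem \ref{thm:large} gives the conjecture for all $\mu$.
\end{rem}

\section{Monomial linear systems}
We explain here how to replace the space of all forms by a space spanned by monomials. The problem concerns the generic rank of a matrix of integer polynomials, so we may work over $\CC$. We put $n=d-1$ and $z_+=\max(z,0)$, and we write $w=\binom{\mu+n}{d}$ for the length of a fat point.

\subsubsection*{Specializations}
The \emph{rank} of a finite dimensional space $V$ of polynomials on $\AA^d$ is the rank of its restriction to $r$ general points of multiplicity $\mu$. We say that $V$ \emph{specializes} to $V'$ if one passes from $V$ to $V'$ by finitely many steps, each of which takes a limit of images under automorphisms of $\AA^d$. By semi-continuity, the rank of $V$ is then at least that of $V'$.

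\begin{lm}\label{lm:pack}
Let $\theta$ be an operator on a vector space with a basis divided into finite chains $b_1,\dots,b_k$, such that $\theta b_i\in\CC^*b_{i+1}$ for $i<k$ and $\theta b_k=0$. Let $I$ be spanned by basis vectors. Then $\lim_{\lambda\to\infty}\exp(\lambda\theta)I$ is obtained by replacing, in each chain, the vectors lying in $I$ by the same number of vectors at the end of the chain.
\end{lm}
\demo: consider one chain, normalized by $\theta b_i=b_{i+1}$, with $q$ vectors in $I$. Each Pl\"ucker coordinate of $\exp(\lambda\theta)I$ is a constant times a power of $\lambda$, and the highest power occurs only for the last $q$ vectors. The corresponding constant is the determinant with entries
$$\frac{(k-j)!}{(k-i)!}\binom{k-i}{k-j},\qquad b_i\in I,\quad k-q<j\leq k.$$
It is a nonzero multiple of a Vandermonde determinant in the distinct numbers $k-i$.\findem

We call this limit the \emph{packing} of $I$ by $\theta$.

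\subsubsection*{Spaces of monomials}
Use coordinates $x$ and $y=(y_1,\dots,y_n)$ on $\AA^d$. The \emph{level} of $\alpha\in\NN^n$, or of $x^ay^\alpha$, is $|\alpha|=\sum\alpha_i$. For $f:\NN^n\to\NN$ with finite support, put
$$V_f=\langle x^ay^\alpha:a<f(\alpha)\rangle,\qquad I_f=\langle x^ay^\alpha:a\geq f(\alpha)\rangle,\qquad |f|=\sum_\alpha f(\alpha).$$
If $f(\alpha)$ depends only on $j=|\alpha|$, we also denote it by $f(j)$.

\begin{prop}\label{prop:digits}
Let $s_1,\dots,s_n$ be positive integers. The space of polynomials of degree at most $\delta$ specializes to $V_f$, where
$$f(\alpha)=\#\{\gamma\in\NN^d:\ |\gamma|\leq\delta,\ \lfloor\gamma_i/s_i\rfloor=\alpha_i\mbox{ for }i\leq n\}.$$
\end{prop}
\demo: starting from linear coordinates $X_1,\dots,X_d$, take the new coordinates $x=X_1$ and $y_i=X_i^{s_i}-X_{i+1}$. For $|\gamma|\leq\delta$, write $\gamma_i=s_i\alpha_i+e_i$ with $0\leq e_i<s_i$. The polynomial $X_1^{e_1}\cdots X_n^{e_n}X_d^{\gamma_d}y^\alpha$ has degree at most $\delta$ in $X$. Its part of lowest level is $x^ay^\alpha$, where
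$$a=e_1+s_1e_2+\dots+s_1\cdots s_{n-1}e_n+s_1\cdots s_n\gamma_d.$$
These monomials are distinct. Hence our polynomials form a basis, and the substitution $y\mapsto\eps y$, $\eps\to0$, specializes their span to the span of the monomials. Packing by $\partial/\partial x$ gives $V_f$.\findem

\section{Elementary specializations}
This section contains the three steps of the proof of theorem \ref{thm:small}. It is not needed for theorem \ref{thm:large}.

\subsection{Approximation by an initial segment}\label{sec:approx}
Fix integers $t,h\geq1$. Give $x^ay^\alpha$ the weight $a+t|\alpha|$, and list the monomials by increasing weight, breaking ties in any fixed way. The monomials of weight less than $K$ span $V_{T_K}$, where $T_K(j)=(K-tj)_+$. Put
$$W=\binom{h+n}n,\qquad \varphi(j)=2h-j,\qquad\Lambda_0=\sum_{|\alpha|\leq h}\varphi(|\alpha|)=\frac{d+1}dhW,\qquad\Lambda=\Lambda_0+W.$$

\begin{defi}
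A function $f$ is \emph{convex} if it depends only on the level, vanishes on the levels $j>h$, and satisfies $t\geq f(0)-f(1)\geq f(1)-f(2)\geq\cdots$. A function $g$ is \emph{almost initial} if $V_g$ contains the first $(|g|-\Lambda)_+$ monomials and lies in the span of the first $|g|+\Lambda$ monomials.
\end{defi}

\begin{prop}\label{prop:approx}
If $f_0$ and $f_1$ are convex, then $V_{f_0}$ and $V_{f_1}$ specialize, by the same automorphisms, to spaces $V_{g_0}$ and $V_{g_1}$ with $g_0$ and $g_1$ almost initial.
\end{prop}

We need two lemmas. For $0\leq j\leq h$, let $M_j$ be the space of polynomials of degree at most $h$ in $y$, modulo those of degree less than $j$ in $y$. A function $S$ defined on the $\alpha$ with $j\leq|\alpha|\leq h$ gives a $\CC[x]$-submodule $I_S\subset M_j$. The group $\mathcal G$ generated by the $\exp(\lambda\theta)$, for
$$\theta=x^\kappa\frac\partial{\partial y_k}\quad(\kappa\geq0)\qquad\mbox{and}\qquad\theta=xy_{k'}\frac\partial{\partial y_k}\quad(k\neq k'),$$
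acts on $M_j$. Given integers $\kappa\geq0$ and $B$, we call $S$ \emph{$(\kappa,B)$-flat} if
$$(B-\kappa i)_+\leq S(\alpha)\leq(B+h-\kappa i)_+\qquad\mbox{for }|\alpha|=j+i.$$

\begin{lm}\label{lm:flat}
If $S$ is $(\kappa,B)$-flat and $\kappa\geq1$, then finitely many packings by the above operators turn $I_S$ into $I_{S'}$, where $S'$ is $(\kappa-1,B')$-flat and $B'\geq B-(h-j)$.
\end{lm}
\demo: for $c=x^ay^\alpha$, put $\mathrm{wt}_\kappa(c)=a+\kappa(|\alpha|-j)$. Flatness says that $I_S$ contains the monomials with $\mathrm{wt}_\kappa\geq B+h$, and none with $\mathrm{wt}_\kappa<B$. The operators $x^\kappa\partial/\partial y_k$ preserve $\mathrm{wt}_\kappa$ and the operators $xy_{k'}\partial/\partial y_k$ increase it, so packing by them preserves flatness. Consider the finite set of monomials outside the module. A nontrivial packing either lowers its total $\mathrm{wt}_\kappa$, or keeps this total and raises its total level. We therefore arrive at a module $I_{S'}$ which is stable under all these operators.

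Take $c=x^ay^\alpha\notin I_{S'}$ and $c'=x^{a'}y^{\alpha'}\in I_{S'}$. We claim that
$$\mathrm{wt}_{\kappa-1}(c)-\mathrm{wt}_{\kappa-1}(c')<h.$$
If $|\alpha'|<|\alpha|$, this follows from the same inequality for $\mathrm{wt}_\kappa$. Otherwise, one goes from $\alpha'$ to $\alpha$ with $|\alpha'|-|\alpha|$ operators of the first kind and at most $|\alpha|$ of the second kind. Stability gives
$$a<a'+\kappa(|\alpha'|-|\alpha|)+|\alpha|,$$
so the difference in the claim is less than $|\alpha'|\leq h$. We can now take for $B'$ the minimum of $B$ and of all the $\mathrm{wt}_{\kappa-1}(c')$.\findem

Fix a convex $f$. We call $S$ \emph{injective} (resp. \emph{surjective}) if, for some $g\in\mathcal G$, the image of $V_f$ in $M_j$ maps injectively (resp. surjectively) to $M_j/gI_S$.

\begin{lm}\label{lm:peel}
Let $S$ be $(\kappa,B)$-flat. The sums below are over $j\leq|\alpha|\leq h$.
\begin{itemize}
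\item[(a)] If $B\geq f(j)$ and $\sum S\geq\sum(f+\varphi)$, then $S$ is injective.
\item[(b)] If $B\geq f(j)-\varphi(j)$ and $\sum S\leq\sum(f-\varphi)$, then $S$ is surjective.
\end{itemize}
\end{lm}
\demo: we use induction on $\kappa+h-j$, with two reductions. First, by semi-continuity, $S$ is injective or surjective whenever the function $S'$ of lemma \ref{lm:flat} is. Note that $\sum S'=\sum S$.

Second, for $j<h$, let $\overline S$ be the restriction of $S$ to the levels greater than $j$. It is $(\kappa,B-\kappa)$-flat. If $\overline S$ is injective and $S\geq f$ on level $j$, then $S$ is injective. Indeed, write an element of $\mathcal G$ which works for $\overline S$ as a product of exponentials, and multiply all their parameters by a common variable $\lambda$. For general $\lambda$, the resulting element works on the quotient $M_{j+1}$. It also works on the kernel of $M_j\to M_{j+1}$, since it does for $\lambda=0$. Hence it works on $M_j$. In the same way, $S$ is surjective if $\overline S$ is surjective and $S\leq f$ on level $j$.

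Put $\gamma=f(j)-f(j+1)$. Convexity gives $f(j+i)\geq f(j)-\gamma i$.

(a) If $\kappa=0$, then $S\geq f$ and we are done. If $\kappa\geq1$ and $B'\geq f(j)$, the first reduction applies. In the remaining case, $B+h<f(j)+\varphi(j)$. Thus $f\leq S<f+\varphi$ on level $j$, so $j<h$ and $\overline S$ satisfies the inequality on sums. If $\kappa>\gamma$, then $B+h-\kappa i<f(j+i)+\varphi(j+i)$ for all $i$. As $\varphi>0$, this gives $S<f+\varphi$ everywhere, a contradiction. Hence $B-\kappa\geq f(j+1)$ and the second reduction applies.

(b) Suppose that $B+h>f(j)$. Then $\kappa\geq1$, for otherwise $S>f-\varphi$ everywhere. Moreover $B'\geq f(j)-\varphi(j)$, so the first reduction applies. Suppose now that $B+h\leq f(j)$. If $j=h$ or $\kappa\geq\gamma$, then $S\leq f$ and we are done. Otherwise $B-\kappa\geq f(j+1)-\varphi(j+1)$. Since $f-\varphi\leq S\leq f$ on level $j$, the second reduction applies.\findem

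\noindent\textit{Proof of proposition \ref{prop:approx}}: let $f$ be convex, so that $T_{f(0)}\leq f\leq T_{t(h+1)}$. Among the integers $0\leq K\leq t(h+1)$, let $K^+$ be the least with $|T_K|\geq|f|+\Lambda_0$, and $K^-$ the greatest with $|T_K|\leq|f|-\Lambda_0$. If there is no such integer, put $K^+=t(h+1)$, resp. $K^-=0$. Each weight less than $t(h+1)$ is carried by at most $W$ monomials, so
$$|T_{K^+}|\leq|f|+\Lambda,\qquad|T_{K^-}|\geq|f|-\Lambda.$$
For $j=0$, the function $T_K$ is $(t,K)$-flat. Either $T_{K^+}\geq f$ or lemma \ref{lm:peel}(a) applies, so $T_{K^+}$ is injective. Either $T_{K^-}\leq f$ or lemma \ref{lm:peel}(b) applies, so $T_{K^-}$ is surjective.

The elements of $\mathcal G$ are affine substitutions in $y$ with coefficients in $\CC[x]$, and their linear parts preserve $I_{T_K}$. Let $V^p$ be the image of $V_f$ under $y\mapsto y+p(x)$. It follows that, for a general $p\in\CC[x]^n$ of large degree, $V^p$ injects into $\CC[x,y]/I_{T_{K^+}}$ and surjects onto $\CC[x,y]/I_{T_{K^-}}$. The limit $U$ of $V^p$ under $(x,y)\mapsto(\eps x,\eps^ty)$, $\eps\to0$, is spanned by the parts of lowest weight. Therefore
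$$V_{T_{K^-}}\subset U\subset V_{T_{K^+}}.$$
We make $U$ monomial by a general one-parameter subgroup of the diagonal torus, and we pack it by $\partial/\partial x$. Both steps preserve the two inclusions. All the choices can be made for $f_0$ and $f_1$ at once.\findem

\subsection{Hyperplanes in the fibres of $\AA^1\times\PP^n$}
In this subsection $n\geq1$ is arbitrary. Let $R=\CC[\xi_0,\dots,\xi_n]$ and $Y=\{\beta\in\NN^{n+1}:|\beta|=m\}$. For $f:Y\to\NN$, put
$$\BB_f=\bigoplus_{\beta\in Y}\CC[x]_{<f(\beta)}\,\xi^\beta.$$
We call $f$ \emph{regular} if $\sum f=a\binom{m+n-1}{n-1}$ for an integer $a$ and if the map
$$\BB_f\longrightarrow\bigoplus_{i=1}^a(R/\ell_i)_m,\qquad F\longmapsto(F(x_i)\bmod\ell_i)_i$$
is bijective for general numbers $x_i$ and general linear forms $\ell_i$.

\begin{prop}\label{prop:hyper}
Let $\Gamma\geq(n+1)^2m$. Suppose that $\binom{m+n-1}{n-1}$ divides $\sum f$, and that $L\leq f\leq L+\omega$ with $L\geq n(n-1)(\omega+n\Gamma)$. Then $f$ is regular.
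\end{prop}

We say that $e:Y\to\NN$ \emph{has cost $c$} if $\bigoplus x^{e(\beta)}\CC[x]\xi^\beta$ lies in the closure, in the Quot scheme of $\CC[x]\otimes R_m$, of the family of submodules
$$\{F:\ \ell_i\mbox{ divides }F(x_i)\mbox{ for }1\leq i\leq c\}\qquad(x_i\mbox{ distinct}).$$
In particular, $\sum e=c\binom{m+n-1}{n-1}$. The indicator function $\chi_i$ of $\{\beta_i=0\}$ has cost $1$. The family is invariant under translations of $x$ and under $GL_{n+1}(\CC[x])$. This gives three rules.
\begin{itemize}
\item[(i)] If $e$ and $e'$ have costs $c$ and $c'$, then $e+e'$ has cost $c+c'$. To see this, let $\lambda\to0$ in $\bigoplus x^{e(\beta)}(x-\lambda)^{e'(\beta)}\CC[x]\xi^\beta$.
\item[(ii)] If $e\leq f$ has cost $c$ and $f-e$ is regular, then $f$ is regular. Indeed, $c$ of the conditions can be specialized so as to cut out $\bigoplus(1-x/\lambda)^{e(\beta)}\CC[x]_{<f(\beta)-e(\beta)}\xi^\beta$, and this space tends to $\BB_{f-e}$ as $\lambda\to\infty$.
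\item[(iii)] Fix $i\neq j$ and $\kappa\geq0$. On each line of $Y$ along which only $\beta_i$ and $\beta_j$ vary, rearrange the values of $e-\kappa\beta_i$ so that they are nonincreasing in $\beta_i$, then add $\kappa\beta_i$ back. The new function has the same cost as $e$, because this operation is the packing by $x^\kappa\xi_i\,\partial/\partial\xi_j$.
\end{itemize}
Let $Y_i$ be the slice $\{\beta_n=i\}$, and $Y_+=Y\setminus Y_0$. For $m\geq1$ and $0\leq k\leq n-1$, put $q_k=\binom{m+n-k-2}{n-k-1}$. Thus $q_0=\#Y_1$, $q_{n-1}=1$ and $q_{k-1}\leq mq_k$.

\begin{lm}\label{lm:gadget}
For $m\geq1$ and $1\leq k\leq n-1$, there is a function $e_k$ of cost $2k+2$, supported on $Y_0\cup Y_1$, such that
$$k+2\leq e_k\leq2k+2\mbox{ on }Y_0,\qquad e_k\leq k+1\mbox{ on }Y_1,\qquad\sum_{Y_1}e_k=kq_0+q_k.$$
\end{lm}
\demo: for $1\leq i\leq k$, pack $\chi_i+\chi_n$ by $\xi_n\,\partial/\partial\xi_i$. The result equals $1+\chi_i$ on $Y_0$, $1$ on $Y_1$, and $0$ elsewhere. Add these $k$ functions and $2\chi_n$. We get a function $e$ of cost $2k+2$, equal to $k+2+\psi$ on $Y_0$ and to $k$ on $Y_1$, where $\psi=\chi_1+\dots+\chi_k$.

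Now pack by $x^{k+1}\xi_0\,\partial/\partial\xi_n$. On each line, this puts the values of $e+(k+1)\beta_n$ in nondecreasing order of $\beta_n$. For $\beta_n=0,1,2,\dots$, these values are
$$k+2+\psi,\quad2k+1,\quad2k+2,\quad3k+3,\quad\dots$$
A change occurs only on the lines with $\psi=k$ and at least two points. There are $q_k$ such lines, and on each of them one unit moves from $Y_0$ to $Y_1$.\findem

\noindent\textit{Proof of proposition \ref{prop:hyper}}: we use induction on $n$. For $n=1$, the conditions are those of general points of $\AA^1\times\PP^1$, so $f$ is regular. Let $n\geq2$. We prove by induction on $m$ a slightly stronger statement, in which the lower bound on $Y_0$ is relaxed to $f\geq L-\Gamma/2$. For $m=0$, it is Lagrange interpolation.

Let $m\geq1$. The remainder of $\sum_{Y_+}f$ modulo $q_0$ can be written $\sum_{k=1}^{n-1}u_kq_k$ with $0\leq u_k<m$. The function $e=\sum u_ke_k$ has a cost $c\leq\Gamma$. Its values on $Y_1$ and its oscillation on $Y_0$ are at most $\Gamma/2$, and
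$$\sum_{Y_+}(f-e)=a'q_0$$
for some integer $a'$. Let $f_0$ and $f_+$ be the means of $f$ on $Y_0$ and $Y_+$. Then $a=f_0+\frac mnf_+$ and $a'\leq\frac{m+n-1}nf_+$, so
$$a-a'-c\geq f_0-\frac{n-1}nf_+-\Gamma\geq\frac Ln-\omega-\frac32\Gamma\geq0.$$
Put $f'=f-e-(a-a'-c)\chi_n$. Its sum on $Y$ is $a'\binom{m+n-1}{n-1}$, so its sum on $Y_0$ is $a'\binom{m+n-2}{n-2}$. It follows that its mean on $Y_0$ is $\frac{n-1}n$ times its mean on $Y_+$. Its oscillation on $Y_0$ is at most $\omega+\Gamma$. On $Y_0$, we thus have
$$f'\geq\frac{n-1}nL-\omega-\frac32\Gamma\geq(n-1)(n-2)\big((\omega+\Gamma)+(n-1)\Gamma\big).$$
Hence $f'|_{Y_0}$ is regular by the induction on $n$. The function $f'|_{Y_+}$, viewed in degree $m-1$, is regular by the induction on $m$.

Let $F\in\BB_{f'}$ satisfy $a'$ general conditions. By the first regularity, $F$ vanishes on $\xi_n=0$. Then $F/\xi_n$ satisfies the same conditions, and it vanishes by the second regularity. So $f'$ is regular, and rule (ii) shows that $f$ is regular.\findem

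\subsection{A criterion for maximal rank}
We now combine the two previous propositions, by distributing the points on the two sheets of a double cover.

\begin{prop}\label{prop:crit}
Let $d\geq3$, $\mu\geq2$, $\sigma\geq1$, $r\geq(2\sigma)^d$ and $\delta\geq2\sigma$ be integers. Put $t=\lfloor r/2\rfloor$ and $h=\lfloor\delta/2\sigma\rfloor$, define $\Lambda$ as in section \ref{sec:approx}, and let
$$Q=\binom{\mu+n-1}n,\qquad\nu=\frac\Lambda Q+\mu+1,\qquad\vartheta=1-\binom{\delta-\sigma+d}d\Big/\binom{\delta+d}d.$$
Suppose that
\begin{equation}\label{eq:crit}
\frac{r\vartheta(\mu+n)}{2d}+\nu\leq t\qquad\mbox{and}\qquad4d^2\nu+d^5\mu+1\leq\frac{r\vartheta}6.
\end{equation}
Then $l(d,\delta,\mu^r)=\max(0,v(d,\delta,\mu^r))$.
\end{prop}
\demo.\\
\underline{Two sheets.} Take the function $f$ of proposition \ref{prop:digits} for $(s_1,\dots,s_n)=(\sigma,2\sigma,\dots,2\sigma)$. For $i=0,1$, we have $f(2\alpha_1+i,\alpha_2,\dots,\alpha_n)=f_i(|\alpha|)$, where
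$$f_i(j)=\sum_e\Big(\Big\lfloor\frac{\delta-\sigma i-|e|}{2\sigma}\Big\rfloor+1-j\Big)_+$$
and $e$ runs over the integer points of $[0,\sigma)\times[0,2\sigma)^n$. There are at most $t$ terms, so $f_0$ and $f_1$ are convex. The spaces $V_{f_i}$ are invariant under translations of $y$. For any $\lambda\neq0$, the elements of $V_f$ are therefore the polynomials
$$F_0(x,z,y_2,\dots,y_n)+\frac{y_1}\lambda F_1(x,z,y_2,\dots,y_n),\qquad z=y_1^2-\lambda^2,\quad F_i\in V_{f_i}.$$
On the sheets $y_1=\pm\sqrt{\lambda^2+z}$, the functions $x,z,y_2,\dots,y_n$ are local coordinates, and $y_1/\lambda\to\pm1$ as $\lambda\to\infty$. Hence the rank of $V_f$ is at least the rank of
\begin{equation}\label{eq:sheets}
V_{f_0}\times V_{f_1}\longrightarrow\mathcal O_{Z_+}\times\mathcal O_{Z_-},\qquad(F_0,F_1)\longmapsto(F_0+F_1,\ F_0-F_1),
\end{equation}
where $Z_+$ and $Z_-$ are general unions of $r-t$ and $t$ fat points. We rename $z$ as $y_1$. By proposition \ref{prop:approx}, we may replace $f_0,f_1$ in (\ref{eq:sheets}) by almost initial functions $g_0,g_1$ with $|g_i|=|f_i|$.

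\medskip\noindent
\underline{Adjusting the dimensions.} Put $N=\binom{\delta+d}d=|g_0|+|g_1|$. The numbers
$$C_i=\#\{\gamma\in\NN^d:|\gamma|\leq\delta,\ \lfloor\gamma_1/\sigma\rfloor=i\}$$
form a convex nonincreasing sequence, with $C_0=\vartheta N$. So $|g_0|-|g_1|=\sum(-1)^iC_i$ lies between $\vartheta N/2$ and $\vartheta N$. The integer $E=tw-\lceil|g_1|rw/N\rceil$ then satisfies
$$r\vartheta/4-1\leq E/w\leq r\vartheta/2.$$
A function remains almost initial when we add the first missing monomial or delete the last monomial. Using only additions if $N\leq rw$, and only deletions if $N\geq rw$, we reach
$$|g_0|=(r-t)w+E,\qquad|g_1|=tw-E.$$
It is enough to show that (\ref{eq:sheets}) is now injective, hence bijective.

Put $P=\binom{\mu+n}n$, $a=E/Q=\frac{(\mu+n)E}{dw}$ and $b=E/P=\frac{\mu E}{dw}$. By (\ref{eq:crit}),
\begin{equation}\label{eq:ab}
a+\nu\leq t,\qquad a-b\geq4d^2\nu+d^5\mu,\qquad b=\frac\mu n(a-b)\geq3\nu.
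\end{equation}
There are $tw$ monomials of weight less than $t\mu$. Each weight in $[t(\mu-1),t\mu)$ is carried by $Q$ monomials, and each weight in $[t\mu,t(\mu+1))$ by $P$ monomials. Consequently
$$g_0(\alpha)=t(\mu-|\alpha|)+b(\alpha)\quad(|\alpha|\leq\mu),\qquad g_1(\alpha)=t(\mu-|\alpha|)-a(\alpha)\quad(|\alpha|\leq\mu-1),$$
and both functions vanish elsewhere, with
$$|a(\alpha)-a|\leq\nu-\mu,\qquad|b(\alpha)-b-(r-2t)\mu/d|\leq\nu-\mu.$$

If $r$ is odd, put one point of $Z_+$ at $(\lambda,0)$. It requires the coefficient of $y^\alpha$ in $F_0+F_1$ to be divisible by $(1-x/\lambda)^{(\mu-|\alpha|)_+}$. Put $g_0'(\alpha)=g_0(\alpha)-(\mu-|\alpha|)_+$. Since $g_0'\geq g_1$, the space of pairs satisfying this condition tends to $V_{g_0'}\times V_{g_1}$ as $\lambda\to\infty$. We discard this point, replace $g_0$ by $g_0'$, and change $b(\alpha)$ accordingly. For either parity of $r$, there are now $t$ points on each sheet, and
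\begin{equation}\label{eq:noise}
|a(\alpha)-a|\leq\nu,\qquad|b(\alpha)-b|\leq\nu,\qquad\sum a(\alpha)=\sum b(\alpha)=E.
\end{equation}
From now on, we index $a(\cdot)$ and $b(\cdot)$ by the $\beta=(\beta_0,\alpha)\in\NN^{n+1}$ with $|\beta|=\mu-1$ and $|\beta|=\mu$ respectively.

\medskip\noindent
\underline{Bringing $Z_+$ close to $Z_-$.} Choose distinct numbers $x_1,\dots,x_t$. The functions $u=(\prod(x-x_i),y_1,\dots,y_n)$ are local coordinates at each point $(x_i,0)$. The space $V_{g_0}$ has the basis
$$x^ku^\beta\quad(|\beta|<\mu,\ k<t),\qquad x^ku^\beta\quad(|\beta|=\mu,\ k<b(\beta)),$$
and $V_{g_1}$ has the basis
$$x^ku^\beta\quad(|\beta|<\mu-1,\ k<t),\qquad x^ku^\beta\quad(|\beta|=\mu-1,\ k<t-a(\beta)).$$
Near $(x_i,0)$, put a point of $Z_-$ at $u=0$ and a point of $Z_+$ at $u=\eps v_i$, where $v_i\in\CC^{n+1}$. In the coordinates $U=u/\eps$, the function $\eps^{-|\beta|}x^ku^\beta$ tends to $x_i^kU^\beta$ as $\eps\to0$.

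In the limit, $F_0$ and $F_1$ are polynomials in independent variables $x,U$, with the above exponents. A pair lies in the kernel when, for all $i$, $(F_0-F_1)(x_i,\cdot)$ has multiplicity at least $\mu$ at $0$ and $(F_0+F_1)(x_i,\cdot)$ has multiplicity at least $\mu$ at $v_i$. Let $G=\sum G_\beta(x)U^\beta$ be the part of $F_0$ of degree $\mu$ in $U$, so that $\deg G_\beta<b(\beta)$. The conditions read
$$(F_0-F_1)(x_i,U)=G(x_i,U),\qquad(F_0+F_1)(x_i,U)=G(x_i,U-v_i).$$
Thus $G$ determines the pair, and the part of degree $\mu-1$ of $2F_1(x_i,U)$ is $-\partial_{v_i}G(x_i,U)$. Let $H_{i\beta}$ be the coefficient of $U^\beta$ in $\partial_{v_i}G(x_i,U)$. It suffices to choose the $x_i$ and $v_i$ so that the following condition forces $G=0$: for each $\beta$, the numbers $H_{1\beta},\dots,H_{t\beta}$ are the values at $x_1,\dots,x_t$ of a polynomial of degree less than $t-a(\beta)$.

\medskip\noindent
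\underline{Reduction to proposition \ref{prop:hyper}.} By Lagrange interpolation, this condition expresses each $H_{i\beta}$ with $i\leq a(\beta)$ as a linear combination of those with $i>a(\beta)$. Replace $v_i$ by $\eps^iv_i$, divide the $i$-th equation by $\eps^i$, and let $\eps\to0$. The equations become
$$H_{i\beta}=0\qquad(i\leq a(\beta)).$$
Let $a_0=\min a(\beta)$. For $i>a_0$, take $v_i=\mathbf e=(1,0,\dots,0)$. The equations with $i>a_0$ then say that $G_{\beta+\mathbf e}$ is divisible by $\prod_{a_0<i\leq a(\beta)}(1-x/x_i)$. Let these $x_i$ tend to infinity. We are left with the conditions
\begin{equation}\label{eq:last}
\deg G_\beta<a_0-\phi(\beta),\qquad\partial_{v_i}G(x_i,U)=0\quad(i\leq a_0),
\end{equation}
where $\phi(\beta)=a(\beta-\mathbf e)-b(\beta)$ if $\beta_0>0$, and $\phi(\beta)=a_0-b(\beta)$ if $\beta_0=0$.

By (\ref{eq:noise}), we have $|\phi-(a-b)|\leq2\nu$ and $\sum\phi=a_0(P-Q)=a_0\binom{\mu+n-1}{n-1}$. By (\ref{eq:ab}), proposition \ref{prop:hyper} applies with $m=\mu$, $\Gamma=d^2\mu$, $L=a-b-2\nu$ and $\omega=4\nu$. So $\phi$ is regular.

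Take $x_i$ and $v_i$ general for $i\leq a_0$, and let $G$ satisfy (\ref{eq:last}). Write
$$\frac G{\prod_{i\leq a_0}(x-x_i)}=\sum_{i\leq a_0}\frac{A_i(U)}{x-x_i}.$$
Then $\partial_{v_i}A_i=0$. For the pairing in which $\xi$ acts as $\partial/\partial U$, this says that $A_i$ is a linear form on $(R/\ell_i)_\mu$, where $\ell_i=v_i\cdot\xi$. The expansion at $x=\infty$ and the degree bound give $\sum_ix_i^k\langle\xi^\beta,A_i\rangle=0$ for $k<\phi(\beta)$. In other words, $(A_i)$ annihilates the image of $\BB_\phi$. By regularity all the $A_i$ vanish, and $G=0$.\findem

\section{Conclusion of the proofs}

\subsection{Proof of theorem \ref{thm:large}}
Proposition \ref{prop:digits}, with all $s_i=s$, reduces us to $V_f$, where
$$f(j)=\sum_{e\in\{0,\dots,s-1\}^d}(m_e-j)_+,\qquad m_e=\Big\lfloor\frac{\delta-|e|}s\Big\rfloor+1.$$
The mean of $|e|$ is $d(s-1)/2$, and $|e|$ is equidistributed modulo $s$. So the mean of the $r$ integers $m_e$ is
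$$\frac1s\Big(\delta-\frac{(d+1)(s-1)}2\Big)+1=\mu+\frac{\delta-\delta_0}s.$$
If $\delta\geq\delta_0$, we get $f(j)\geq r(\mu-j)_+$. By Hermite interpolation in $x$, the space $V_f$ then surjects onto any $r$ fat points of the axis $y=0$. This proves the first assertion.

For the second assertion, we may assume that $\delta=\lceil\delta_0\rceil-1$. The integer $A=r\mu-\sum m_e$ is then $r/s$ or $r/2s$. Put $m=\lfloor\delta/s\rfloor$ and $b=r(m+1-\mu)$, so that $0\leq b\leq r(d+1)/2$. Let $\omega=n$ if $s\geq3$, and $\omega=\max(1,\lfloor n/2\rfloor)$ if $s=2$. The largest $m_e$ is $m+1$, and any two of the $m_e$ differ by at most $\lceil d(s-1)/s\rceil\leq\omega+1$. Hence
\begin{equation}\label{eq:f}
f(j)\leq r(m+1-j)_+\quad\mbox{for all }j,\qquad f(j)=r(\mu-j)-A\quad\mbox{for }j\leq m-\omega.
\end{equation}
In all cases $A\geq s^n/2\geq n\omega$. So $\kappa=\lfloor A/n\omega\rfloor$ is positive, and $\kappa\geq r/(4sn^2)$.

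Let $p=-(x^{r-\kappa},x^{r-2\kappa},\dots,x^{r-n\kappa})$. The ideal $(x^r,y-p)^\mu$ is a flat limit of the ideals $(\prod_{i=1}^r(x-x_i),y-p)^\mu$, which define $r$ fat points. It is therefore enough to show that it contains no nonzero $F\in V_f$. Suppose that it does, and put
$$\Phi(\tau,Y)=\tau^{r(m+1)-1}F(\tau^{-1},\tau^{-r}Y),\qquad G(\tau,Y)=\Phi(\tau,Y_1-\tau^\kappa,\dots,Y_n-\tau^{n\kappa}).$$
By (\ref{eq:f}), $\Phi$ is a polynomial of degree at most $m$ in $Y$, and its coefficient of $Y^\alpha$ is divisible by $\tau^{b+A}$ when $|\alpha|\leq m-\omega$. Every monomial $x^ay^\alpha$ of $F(x,y+p)$ satisfies $a+r|\alpha|\geq r\mu$, so $\deg_\tau G<b$.

Homogenize $\Phi$ and $G$ to degree $m$ with a new variable $Y_0$. The substitution $Y_i\mapsto Y_i-\tau^{i\kappa}Y_0$ $(i\geq1)$ turns $\partial^k\Phi/\partial Y_0^k$ into $D^kG$, where
$$D=\sum_{i=0}^n\tau^{i\kappa}\frac\partial{\partial Y_i}.$$
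Thus $\tau^{b+A}$ divides $D^\omega G$. But $\deg_\tau D^\omega G<b+\omega n\kappa\leq b+A$. Hence $D^\omega G=0$.

Let $k$ be the largest integer with $D^kG\neq0$, so that $k\leq\omega-1\leq d-2$. The forms $Y_0$ and $L_i=Y_i-\tau^\kappa Y_{i-1}$ $(1\leq i\leq n)$ are coordinates over $\CC[\tau]$, with $DY_0=1$ and $DL_i=0$. So $D^kG$ is a form of degree $m-k$ in the $L_i$, with coefficients in $\CC[\tau]$. The leading coefficients in $\tau$ of the $L_i$ are algebraically independent. Therefore
$$\kappa(m-k)\leq\deg_\tau D^kG<b+kn\kappa.$$
It follows that
$$\mu\leq m+1<\frac b\kappa+kd+1\leq2s(d-1)^2(d+1)+(d-1)^2\leq2sd^3,$$
contrary to the hypothesis.\findem

\subsection{Proof of theorems \ref{thm:small} and \ref{thm:main}}
We begin with theorem \ref{thm:small}. The case $\mu=1$ is trivial, so let $\mu\geq2$. Put
$$\rho=\sqrt[d]r,\qquad\eta=1+\rho/26,\qquad\sigma=\max(1,\lfloor\rho/4\rfloor).$$
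Then $\rho/8\leq\sigma\leq\rho/2$ and $\eta\leq\rho$. Injectivity of the restriction to the fat points passes to lower degrees, and surjectivity passes to higher degrees. So we only have to treat the least degree with $v\geq0$ and the degree preceding it. Both satisfy
\begin{equation}\label{eq:degree}
\binom{\delta-1+d}d<rw\leq\binom{\delta+1+d}d.
\end{equation}
We check the hypotheses of proposition \ref{prop:crit} for such a $\delta$.

\medskip\noindent
\underline{Bounds on $\delta$.} The first inequality of (\ref{eq:degree}) gives $\delta<\rho(\mu+n)$. To the second, apply the inequality of arithmetic and geometric means, the superadditivity of the geometric mean, and the bound $\sqrt[d]{d!}\geq(d+1)/\mathrm e$. We obtain
$$\delta+\frac{d+3}2\geq\rho\Big(\mu-1+\frac{d+1}{\mathrm e}\Big).$$
Since $\rho\geq2$, this gives
$$\delta\geq\rho(\mu-1.39+0.117d)\geq\rho(\mu+d)/9.$$
In particular $\delta>\rho/2\geq1$, so $\delta\geq2\sigma$. We also get $\delta+d\geq2\mu+1.23d-2.77$ and $\delta+d\geq\rho(\mu+d)/\mathrm e$. Using the former if $\sigma=1$ and the latter if $\sigma>1$, we find
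$$\delta+d\geq1.1\,\sigma(\mu+n).$$

\noindent
\underline{Bounds on $\vartheta$.} The number $\vartheta\binom{\delta+d}d$ counts the $\gamma\in\NN^d$ with $|\gamma|\leq\delta$ and $\gamma_1<\sigma$, so it is at most $\sigma\binom{\delta+n}n$. Thus $\vartheta\leq\sigma d/(\delta+d)$. On the other hand,
$$1-\vartheta=\prod_{i=1}^d\Big(1-\frac\sigma{\delta+i}\Big)\leq\exp\Big(-\frac{\sigma d}{\delta+d}\Big)\leq\exp\Big(-\frac1{16\mu}\Big),$$
because $\delta+d\leq2\rho(\mu+n)\leq2\rho\mu d$. Hence
\begin{equation}\label{eq:theta}
\frac{r\vartheta(\mu+n)}{2d}\leq\frac r{2.2},\qquad\frac{r\vartheta}6\geq\frac r{192\mu}.
\end{equation}

\noindent
\underline{Bound on $\nu$.} We have $h\leq\delta/2$, $h\leq4\delta/\rho\leq4\mu d$ and $d\leq9\delta/\rho$. For $1\leq i\leq n$, this gives
$$\frac{\delta+i}{h+i}\geq1+\frac{\delta-h}{h+d}\geq\eta.$$
Using (\ref{eq:degree}) and $dw=(\mu+n)Q$, we deduce
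$$W\leq\eta^{-n}\binom{\delta+n}n=\eta^{-n}\frac d\delta\binom{\delta+n}d\leq\eta^{-n}\,\frac{rQ(\mu+n)}\delta\leq9rQ\eta^{-d}.$$
Since $\Lambda\leq3hW$ and $r\eta^{-d}\geq1$, it follows that $\nu\leq109\,\mu d\,r\eta^{-d}$. As $d\geq3$ and $\eta^d\geq10^4d^5\mu^2$,
$$4d^2\nu+d^5\mu+1\leq50\,d^5\mu\,r\eta^{-d}\leq\frac r{200\mu}.$$
Together with (\ref{eq:theta}), this gives both inequalities of (\ref{eq:crit}). Theorem \ref{thm:small} is proved.

\medskip
We turn to theorem \ref{thm:main}. For $d=2$, conjecture \ref{conj} is proved in \cite{CM,Ev2,Ro}. Let $d\geq3$. Theorem \ref{thm:large} covers $\mu\geq2sd^3$. Theorem \ref{thm:small} covers all smaller $\mu$, provided that
$$\frac{(1+s/26)^d}{s^2d^{11}}\geq4\cdot10^4.$$
This inequality holds at $(s,d)=(2,1250)$ and at $(s,d)=(10^{15},3)$. Its left side increases with $s$ when $ds\geq2(s+26)$, and with $d$ when $d\log(1+s/26)\geq11$. Both conditions are satisfied on the regions $\{s\geq2,\ d\geq1250\}$ and $\{s\geq10^{15},\ d\geq3\}$, so the inequality holds throughout them. Only finitely many pairs $(s,d)$ remain, and for each of them only the multiplicities $\mu<2sd^3$ are left.\findem

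\end{document}
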